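\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\newcommand{\topic}[2]{\bigskip\noindent (#1) {\sc #2}.\par\medskip}
\newcommand{\step}[2]{\medskip{\it Step #1}. {\sc #2.}\par\smallskip}
\newcommand{\proofof}[1]{\medskip{\it Proof of }{\bf #1}.\par\smallskip}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title[Half-sided modular inclusions]{A vacuum theorem for half-sided
translations and its application to half-sided modular inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

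\begin{abstract}
An inclusion $N\subset M$ of von Neumann algebras is shown to be half-sided
modular for some weight, in the sense of Araki and Zsid\'o, exactly when
$N=e^{iP}Me^{-iP}$ for a lower bounded $P$ with $e^{isP}Me^{-isP}\subset M$,
$s\geq0$. No invariant vector, state or weight is assumed. For $\sigma$-finite
$M$ the weight can then be exchanged for a state. It follows that the
non-trivial part of every such inclusion is of type III$_1$. We also identify
the tail algebra and answer a question of Araki and Zsid\'o on the centralizer.
\end{abstract}
\maketitle

\section{Introduction}

H.-J. Borchers proved two theorems about a von Neumann algebra $M$ and a unitary
group $U(s)=e^{isP}$ with $P\geq 0$. If $\Ad U(s)$ acts on $M$ by automorphisms,
then the action is inner (\cite{Bo1}, see also \cite{Arv}). If $\Ad U(s)$ only
maps $M$ into itself for $s\geq0$, but $U$ fixes a cyclic and separating vector,
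a \emph{vacuum}, then the modular group of this vector rescales $P$
(\cite{Bo2}).

H.-W. Wiesbrock (\cite{Wie}) found that in the second situation $U$ can be
recovered from the inclusion $U(1)MU(1)^*\subset M$, and called the inclusions
so obtained half-sided modular. In the presence of a vacuum the non-trivial part
of $M$ is of type III$_1$. This circle of results is due to W. Driessler,
R. Longo, Wiesbrock and Borchers (\cite{Dr}, \cite{Lo1}, \cite{Wie}, \cite{Bo3}).

H. Araki and L. Zsid\'o (\cite{AZ}) completed the proofs of the reconstruction
theorem and of the type theorem, and extended the former from states to normal
semifinite faithful weights. For a weight, the group $U$ need not fix any
non-zero vector. They obtained the type III$_1$ property when the weight is
semifinite on its centralizer. They identified the tail
$\bigcap_{s}U(s)MU(s)^*$ with the fixed point algebra when the tail contains the
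centralizer, and asked whether the centralizer always consists of fixed points.

Other proofs of the reconstruction theorem are in \cite{Fl} and, for standard
subspaces, in \cite{Lo2} and the recent \cite{Lo3}. Converses of Borchers'
theorem for a given cyclic and separating vector are in \cite{Da} and \cite{Ko}.
T. Faulkner (\cite{Fa}) has recently introduced half-sided translations relative
to a weight and proved a quantum null energy condition for them. In these works
the modular structure is part of the data.

Here we produce the modular structure from the spectrum condition alone. Our
Vacuum Theorem says that every endomorphism semigroup $\Ad e^{isP}$ with $P$
bounded below is a cocycle perturbation of the semigroup of a half-sided modular
inclusion. The weight of that inclusion is a state if $M$ is $\sigma$-finite.
This gives a converse to the theorem of Araki and Zsid\'o, and shows that for
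$\sigma$-finite algebras their inclusions are the same as Wiesbrock's. It also
removes the hypothesis on the weight from their type theorem. To our knowledge
these statements are new, even for factors. We use the results of \cite{AZ} and
do not reprove them.

By separate arguments we remove the hypothesis from the theorem on the tail,
treat subalgebras which are not in standard form, and derive type III$_1$ from
the weaker condition $\Sp P\neq\R$. Two examples show that the question on the
centralizer has a negative answer and that the cocycle cannot be omitted.

\section{Main Results}

\topic{a}{Notation and known results}

Von Neumann subalgebras contain the unit, and \emph{weight} means normal
semifinite faithful weight. For a weight $\varphi$ on $M$ we write
$\mathfrak N_\varphi=\{x\,;\,\varphi(x^*x)<\infty\}$,
$\mathfrak A_\varphi=\mathfrak N_\varphi\cap\mathfrak N_\varphi^*$ and
$\mathfrak M_\varphi=\operatorname{span}\mathfrak N_\varphi^*\mathfrak N_\varphi$.
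The GNS map is $\mathfrak N_\varphi\ni x\mapsto x_\varphi\in H_\varphi$, the
modular objects are $\Delta_\varphi$, $J_\varphi$, $\sigma^\varphi$, and the
centralizer is $M^\varphi$. The weight is \emph{strictly semifinite} if it is
semifinite on $M^\varphi$. The center of $M$ is $Z(M)$, and $[\,\cdot\,]$ denotes
closed linear span. As in \cite{AZ}, an algebra $M\neq\{0\}$, not necessarily a
factor, is \emph{of type} III$_1$ if the Connes spectrum of its modular groups
is $\R$. Such an algebra is of type III.

Let $M\subset B(H)$. A selfadjoint operator $P$ in $H$ is \emph{half-sided} for
$M$ if
\[
\gamma_s(M)\subset M\quad\text{for } s\geq 0,\qquad\text{where }
\gamma_s=\Ad e^{isP}.
\]
A \emph{$\gamma$-cocycle} is a strongly continuous family $(w_s)_{s\geq0}$ of
unitaries in $M$ with $w_{s+t}=w_s\gamma_s(w_t)$. The semigroup
$\Ad w_s\circ\gamma_s$ is then a \emph{cocycle perturbation} of $\gamma$.

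We call $(N\subset M,\varphi)$ a \emph{half-sided modular triple} if $\varphi$
is a weight on $M$, its restriction $\psi$ to $N$ is semifinite, and
\[
\sigma^\varphi_t(N)\subset N,\qquad t\leq 0 .
\]
The triple is \emph{standard} if $\{y_\varphi\,;\,y\in\mathfrak N_\psi\}$ is
dense in $H_\varphi$. We rely on the following four results.

\smallskip
\noindent{\bf (A)} (\cite{AZ}, Theorem 2.1.) For a standard half-sided modular
triple, the closure $P$ of
$\frac1{2\pi}(\log\Delta_\psi-\log\Delta_\varphi)$ is positive, selfadjoint and
half-sided for $M\subset B(H_\varphi)$. Moreover $N=\gamma_1(M)$,
$\varphi\circ\gamma_s=\varphi$ for $s\geq0$, and $U(s)=e^{isP}$ satisfies
\begin{equation}\label{AZ}
U(1-e^{2\pi t})=\Delta_\psi^{-it}\Delta_\varphi^{it},\qquad
\Delta_\varphi^{it}U(s)\Delta_\varphi^{-it}=U(e^{-2\pi t}s),\qquad s,t\in\R .
\end{equation}
We call $(\gamma_s|_M)_{s\geq0}$ the \emph{modular semigroup} of the triple.

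\smallskip
\noindent{\bf (B)} (\cite{AZ}, Theorem 2.2.) In this situation $Z(N)=Z(M)$, and
there is a greatest central projection $p$ with $Np=Mp$. If $\varphi$ is strictly
semifinite and $p\neq1$, then $M(1-p)$ and $N(1-p)$ are of type III$_1$.

\smallskip
\noindent{\bf (C)} (\cite{Bo2}, see also \cite{Fl}.) If $P\geq0$ is half-sided
for $M$ and annihilates a cyclic and separating vector with modular operator
$\Delta$, then $\Delta^{it}e^{isP}\Delta^{-it}=\exp(ie^{-2\pi t}sP)$ for
$s,t\in\R$.

\smallskip
\noindent{\bf (D)} (\cite{Bo1}, \cite{Arv}.) If $P$ is bounded below and
$\gamma_s(M)=M$ for all $s\in\R$, then $\gamma$ is implemented on $M$ by a
strongly continuous one-parameter unitary group in $M$.

\topic{b}{The characterization of half-sided modular inclusions}

\begin{theorem}\label{main}
{\rm (Characterization Theorem)} For an inclusion $N\subset M$ of non-zero von
Neumann algebras the following are equivalent.
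\begin{itemize}
\item[(1)] There is a half-sided modular triple $(N\subset M,\varphi)$ such that
the algebras $\sigma^\varphi_t(N)$, $t\in\R$, generate $M$.
\item[(2)] There is a standard half-sided modular triple $(N\subset M,\varphi)$.
\item[(3)] In some faithful normal unital representation of $M$ there is a
half-sided operator $P$, bounded below, with $N=e^{iP}Me^{-iP}$.
\item[(4)] There is a standard half-sided modular triple $(N\subset M,\varphi)$
in which $\varphi$ is strictly semifinite, and is a state if $M$ is
$\sigma$-finite.
\end{itemize}
If these conditions hold and $p$ is the greatest central projection with
$Np=Mp$, then either $p=1$, or $M(1-p)$ and $N(1-p)$ are of type {\rm III}$_1$.
\end{theorem}

\noindent{\bf Remark.} The implication (2)$\,\Rightarrow\,$(3) is (A). The main
new point is (3)$\,\Rightarrow\,$(4). The representation in (3) need not be
standard, and $P$ need not have an eigenvector.

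\smallskip
The weight in (4) is in general different from the one in (1) or (2). For a
given weight we have the following.

\begin{theorem}\label{structure}
Let $(N\subset M,\varphi)$ be any half-sided modular triple, and let $M_o$ be the
von Neumann algebra generated by the $\sigma^\varphi_t(N)$, $t\in\R$.
\begin{itemize}
\item[(1)] $(N\subset M_o,\varphi|_{M_o})$ is a standard half-sided modular
triple, so {\rm (A)} applies to it.
\item[(2)] Its modular semigroup $\gamma$ satisfies
\[
\bigcap_{t\in\R}\sigma^\varphi_t(N)=\bigcap_{s\geq0}\gamma_s(M_o)
=\{x\in M_o\,;\,\gamma_s(x)=x\text{ for all }s\geq0\}.
\]
\item[(3)] If $p$ is the greatest central projection of $M_o$ with $Np=M_op$ and
$p\neq1$, then $M_o(1-p)$ and $N(1-p)$ are of type {\rm III}$_1$. In particular,
if $N$ has no direct summand of type {\rm III}$_1$, then $\sigma^\varphi_t(N)=N$
for all $t\in\R$.
\end{itemize}
\end{theorem}

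\noindent{\bf Remark.} Part (1) adapts to weights an argument of Reeh--Schlieder
type which is familiar for states (cf.\ \cite{Bo4}). For standard triples,
\cite{AZ}, Theorem 2.2 gives (2) when $M^\varphi$ lies in the tail, and (3) when
$M^\varphi$ is pointwise fixed by $\gamma$. Both hypotheses can fail, by
Proposition \ref{examples}.

\topic{c}{The Vacuum Theorem}

Theorem \ref{main} will follow from a result on the whole semigroup.

\begin{theorem}\label{vacuum}
{\rm (Vacuum Theorem)} Let $P$ be half-sided for $M\subset B(H)$, $H\neq\{0\}$,
and bounded below. There are a cocycle perturbation $\beta$ of $\gamma$ and a
strictly semifinite weight $\varphi$ on $M$ such that
$(\beta_1(M)\subset M,\varphi)$ is a standard half-sided modular triple with
modular semigroup $\beta$. If $M$ is $\sigma$-finite, $\varphi$ can be chosen to
be a state.
\end{theorem}

On a corner of $M$ an arbitrarily small perturbation of the generator suffices.
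To state this, let $\beta=(\beta_s)_{s\geq0}$ be a semigroup of normal unital
$*$-endomorphisms of a von Neumann algebra, and let $\varphi$ be a
$\beta$-invariant weight. We say that $(\beta,\varphi)$ is a \emph{Borchers pair}
if there is a strongly continuous unitary group $V$ on $H_\varphi$ with
\begin{align}
V(s)x_\varphi&=\beta_s(x)_\varphi,&& s\geq0,\ x\in\mathfrak N_\varphi,
\label{pair1}\\
\Delta_\varphi^{it}V(s)\Delta_\varphi^{-it}&=V(e^{-2\pi t}s),&& s,t\in\R.
\label{pair2}
\end{align}

\begin{proposition}\label{local}
Let $M$ and $P$ be as in Theorem \ref{vacuum}, and let $\varepsilon>0$. There
are $h=h^*\in M$ with $\|h\|<\varepsilon$ and a normal state $\omega$ on $M$ such
that the support $q$ of $\omega$ commutes with $P+h$, and the restrictions of
$\Ad e^{is(P+h)}$, $s\geq0$, and of $\omega$ to $qMq$ form a Borchers pair.
\end{proposition}

\noindent{\bf Outline of the proof.}

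(i) The bottom of the spectrum of $P+h$ is a concave function of $h$. By the
Br\o ndsted--Rockafellar form of the Bishop--Phelps theorem, it has a
\emph{normal} tangent functional $\omega$ at some small $h$.

(ii) The functional $\omega$ is a norm limit of mixtures of vector states whose
energy tends to the minimum. Hence it is a ground state of the perturbed
semigroup, and (C) applies on its support $q$.

(iii) Away from the summand on which $\gamma$ is inner, (B) shows that $q$ is
properly infinite. Partial isometries then carry the vacuum from the corner to the
whole algebra, at the price of a second cocycle.

\smallskip
The use of the Bishop--Phelps theorem to find equilibrium states for perturbed
interactions goes back to R. B. Israel (\cite{Is}). The least energy of a vector
representing a given state, whose closed convex hull is the function $F$ of
Section 4, is studied for half-sided modular inclusions in \cite{CF} and
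\cite{Fa}.

\topic{d}{A weaker spectrum condition}

\begin{theorem}\label{gap}
Let $P$ be half-sided for $M\subset B(H)$ and suppose $\Sp P\neq\R$. Then there
are central projections $z_o,z_+,z_-$ of $M$, with sum $1$ and commuting with
$P$, such that $\gamma_s(Mz_o)=Mz_o$ for all $s$, and $P$ is bounded below on
$z_+H$ and bounded above on $z_-H$. If $\gamma_s(M)\neq M$ for some $s>0$, then
$M$ has a direct summand of type {\rm III}$_1$.
\end{theorem}

\noindent{\bf Remark.} The condition on the spectrum cannot be dropped. The
second quantized shift on the symmetric Fock space over $L^2(\R)$ maps the type I
factor belonging to $L^2(0,\infty)$ properly into itself.

\topic{e}{Two examples}

\begin{proposition}\label{examples}
Each of the following occurs for some standard half-sided modular triple
$(N\subset M,\varphi)$ on a separable Hilbert space.
\begin{itemize}
\item[(1)] $M^\varphi$ is not contained in $N$. In particular it is contained
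neither in the tail nor in the fixed point algebra of the modular semigroup.
\item[(2)] The modular semigroup has no invariant normal state. In particular
$\ker P=\{0\}$.
\end{itemize}
\end{proposition}

Part (1) answers the question raised after Theorem 2.2 in \cite{AZ}. Part (2)
shows that the cocycle in Theorem \ref{vacuum} is needed even for the semigroups
given by (A).

\topic{f}{Plan of the proofs}

Section 3 contains three lemmas. We then prove
\begin{itemize}
\item[--] Proposition \ref{local} in Section 4,
\item[--] Theorem \ref{vacuum} in Section 5,
\item[--] Theorems \ref{main} and \ref{structure} in Section 6,
\item[--] Theorem \ref{gap} in Section 7,
\item[--] Proposition \ref{examples} in Section 8.
\end{itemize}

\section{Half-sided Operators and Borchers Pairs}

The arguments of this section are standard. The \emph{spectrum} of a bounded
continuous function $f$ on $\R$ is the support of its distributional Fourier
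transform, normalized so that $s\mapsto e^{i\lambda s}$ has spectrum
$\{\lambda\}$.

\begin{lemma}\label{RS}
{\rm (1)} A bounded continuous function which vanishes on a half-line, and whose
spectrum is not $\R$, is zero.

{\rm (2)} Let $Q$ be selfadjoint with $\Sp Q\neq\R$. A closed subspace $K$ which
is invariant under $e^{isQ}$ for all $s\geq0$, or for all $s\leq0$, is invariant
for all $s\in\R$.

{\rm (3)} Let $P$ be half-sided for $M$ with $\Sp P\neq\R$. If a closed subspace
$K$ is invariant under the group $e^{isP}$, then so are $[MK]$ and $[M'K]$.
\end{lemma}

{\it Proof.} (1) Let $f$ be the function. Choose a Schwartz function $g\neq0$
whose spectrum lies in so small an interval that the spectrum of $fg$ still
misses an open interval. Since $fg\in L^2(\R)$ vanishes on a half-line, its
Fourier transform is, up to an exponential factor, the boundary function of an
$H^2$ function on a half-plane. It vanishes on an interval, so $fg=0$. The zeros
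of the entire function $g$ are isolated, so $f=0$.

(2) Apply (1) to $s\mapsto(e^{isQ}\xi\,|\,\eta)$ with $\xi\in K$, $\eta\perp K$.

(3) The subspace $[MK]$ is invariant for $s\geq0$. Since $\gamma_s(M')\subset M'$
for $s\leq0$, the subspace $[M'K]$ is invariant for $s\leq0$. Now use (2).
\done

\begin{lemma}\label{pert}
Let $P$ be half-sided for $M$.

{\rm (1)} For $h=h^*\in M$, the unitaries $w_s=e^{is(P+h)}e^{-isP}$, $s\geq0$,
form a $\gamma$-cocycle. In particular $P+h$ is half-sided for $M$.

{\rm (2)} If $P$ is bounded below, then $\gamma$ fixes $Z(M)$ pointwise. There is
a greatest central projection $p$ with $\gamma_1(M)p=Mp$, and $\gamma_s(Mp)=Mp$
for all $s\in\R$.
\end{lemma}

{\it Proof.} (1) The cocycle identity is immediate. The Dyson series
\[
w_s=\sum_{n\geq0}i^n\int_{0\leq s_1\leq\dots\leq s_n\leq s}
\gamma_{s_1}(h)\cdots\gamma_{s_n}(h)\,ds_1\cdots ds_n
\]
shows that $w_s\in M$.

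(2) We follow the proof of \cite{AZ}, Theorem 2.2(1), which is due to Borchers.
If $z=z^*\in Z(M)$, then $z$ commutes with $\gamma_s(z)$ for $s\geq0$. So the
$\gamma_s(z)$, $s\in\R$, generate a commutative $\gamma$-invariant von Neumann
algebra, and $\gamma$ is trivial on it by (D). Thus $Z(M)\subset\gamma_1(M)$, and
$p$ is the supremum of the central projections $c$ with
$Mc\subset\gamma_1(M)$. For $0\leq s\leq1$ we have
$Mp=\gamma_1(Mp)\subset\gamma_s(Mp)\subset Mp$, which gives the last assertion.
\done

\begin{lemma}\label{pairs}
{\rm (1)} If $(\beta,\varphi)$ is a Borchers pair on $M$, then
$(\beta_1(M)\subset M,\varphi)$ is a standard half-sided modular triple with
modular semigroup $\beta$.

{\rm (2)} Every $(\id,\varphi)$ is a Borchers pair. Borchers pairs are preserved
by multiplying the weight by a positive number, by direct sums, by restriction to
a $\beta$-fixed central projection, and by passing to
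$(\beta\otimes\id,\varphi\otimes\Tr)$ on $M\vt B(\ell^2(I))$.
\end{lemma}

{\it Proof.} (1) Put $N=\beta_1(M)$. By (\ref{pair1}), $\beta_s=\Ad V(s)$ on $M$.
By (\ref{pair2}), $\sigma^\varphi_t(N)=\beta_{e^{-2\pi t}}(M)\subset N$ for
$t\leq0$. The restriction $\psi=\varphi\circ\beta_1^{-1}$ is semifinite, and the
triple is standard because $V(1)$ is onto. Finally
$\Delta_\psi=V(1)\Delta_\varphi V(-1)$, so
\[
\Delta_\psi^{-it}\Delta_\varphi^{it}
=V(1)\,\Delta_\varphi^{-it}V(-1)\Delta_\varphi^{it}=V(1-e^{2\pi t}).
\]
Comparison with (\ref{AZ}) gives $V=U$.

(2) For $(\id,\varphi)$ take $V(s)=1$. Under the listed operations, $V$ and
$\Delta_\varphi$ are respectively unchanged, summed, restricted, and tensored
with the identity on the Hilbert--Schmidt operators.
\done

\section{Ground States by Small Perturbations}

We use the following consequence of the theorem of Br\o ndsted and Rockafellar
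(\cite{BR}). \emph{Let $X$ be a real Banach space and let
$F:X\to(-\infty,+\infty]$ be convex, lower semicontinuous, bounded below and not
identically $+\infty$. For every $\varepsilon>0$ there is $h\in X^*$ with
$\|h\|<\varepsilon$ such that $F+h$ attains its infimum.}

\proofof{Proposition \ref{local}}

\step{1}{A normal tangent functional}

Let $X$ be the hermitian part of $M_*$, so that $X^*$ is the selfadjoint part
$M_{\rm sa}$ of $M$. For $\xi\in H$ let $\omega_\xi\in X$ be the vector
functional. Define
\[
b(k)=\inf\Sp(P+k),\quad k\in M_{\rm sa},\qquad
F(\rho)=\sup_{k\in M_{\rm sa}}\big(b(k)-\rho(k)\big),\quad\rho\in X .
\]
The function $F$ is convex and lower semicontinuous, and $F\geq b(0)>-\infty$.
For a unit vector $\xi\in\Dom P$ we have $b(k)\leq(P\xi\,|\,\xi)+\omega_\xi(k)$
for every $k$, so $F(\omega_\xi)\leq(P\xi\,|\,\xi)$. Therefore
\begin{equation}\label{dual}
\inf_{\rho\in X}\big(F(\rho)+\rho(k)\big)=b(k),\qquad k\in M_{\rm sa}.
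\end{equation}
Indeed, $\geq$ holds by the definition of $F$, and $\leq$ follows by taking
$\rho=\omega_\xi$.

Choose $h\in M_{\rm sa}$ with $\|h\|<\varepsilon$ such that for $k=h$ the infimum
in (\ref{dual}) is attained, say at $\omega\in X$. Then
$b(h+k)\leq F(\omega)+\omega(h+k)=b(h)+\omega(k)$. So the operator $Q=P+h-b(h)$
satisfies
\begin{equation}\label{tangent}
\inf\Sp Q=0,\qquad\inf\Sp(Q+k)\leq\omega(k),\quad k\in M_{\rm sa}.
\end{equation}

\step{2}{Approximation by states of low energy}

For $\delta>0$ let $L_\delta$ be the non-empty set of unit vectors $\xi\in\Dom Q$
with $(Q\xi\,|\,\xi)\leq\delta$. We claim that
\begin{equation}\label{hull}
\omega\ \text{ lies in the norm closed convex hull of }\
\{\omega_\xi\,;\,\xi\in L_\delta\}.
\end{equation}
Otherwise the Hahn--Banach theorem gives $k\in M_{\rm sa}$ and $c\in\R$ with
$\omega(k)<c\leq\omega_\xi(k)$ for all $\xi\in L_\delta$. Let $t>0$. Considering
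separately the unit vectors of $\Dom Q$ inside and outside $L_\delta$, we get
\[
\inf\Sp(Q+tk)\geq\min\{\,tc,\ \delta-t\|k\|\,\}.
\]
For small $t$ the right hand side equals $tc>\omega(tk)$, contrary to
(\ref{tangent}). This proves (\ref{hull}). In particular $\omega$ is a normal
state.

\step{3}{The ground state property}

By Lemma \ref{pert}(1), $\beta_s=\Ad e^{isQ}$ maps $M$ into $M$ for $s\geq0$. Let
$s\geq0$, $x\in M$ and $\xi\in L_\delta$. Since $Q\geq0$ and
$|e^{i\lambda}-1|^2\leq2|\lambda|$, we have $\|e^{-isQ}\xi-\xi\|^2\leq2s\delta$.
Hence
\begin{align}
\big|\omega_\xi(\beta_s(x))-\omega_\xi(x)\big|&\leq2\sqrt{2s\delta}\;\|x\|,
\label{est1}\\
\big|\omega_\xi(x^*\beta_s(x))-(e^{isQ}x\xi\,|\,x\xi)\big|
&\leq\sqrt{2s\delta}\;\|x\|^2.\label{est2}
\end{align}
By (\ref{hull}), $\omega$ is the norm limit of a sequence $\omega_n$, where
$\omega_n$ is a convex combination of states $\omega_\xi$ with $\xi\in L_{1/n}$.
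So (\ref{est1}) gives
\begin{equation}\label{invariant}
\omega\circ\beta_s=\omega,\qquad s\geq0 .
\end{equation}

Fix $x$, and let $\mu_n$ be the corresponding convex combination of the spectral
measures of $Q$ at the vectors $x\xi$. These are positive measures on
$[0,\infty)$ of mass at most $\|x\|^2$. By (\ref{est2}),
$\int e^{is\lambda}d\mu_n(\lambda)\to\omega(x^*\beta_s(x))$ for every $s\geq0$.
Taking complex conjugates, we see that the integrals converge for every real $s$,
and that the limit is continuous in $s$. By L\'evy's continuity theorem there is
a finite positive measure $\mu_x$ on $[0,\infty)$ with
\begin{equation}\label{ground}
\omega(x^*\beta_s(x))=\int_{[0,\infty)}e^{is\lambda}\,d\mu_x(\lambda),
\qquad s\geq0 .
\end{equation}

\step{4}{Reduction to the support}

Let $q$ be the support of $\omega$. By (\ref{invariant}),
$\omega(\beta_s(q))=1$, so $\beta_s(q)\geq q$ for $s\geq0$. This means that
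$e^{-isQ}qH\subset qH$ for $s\geq0$. By Lemma \ref{RS}(2), $q$ commutes with $Q$.
Thus $\beta$ restricts to a semigroup of normal unital $*$-endomorphisms of
$R=qMq$, and $\omega$ is a faithful invariant state on $R$.

Let $(K,\Omega)$ be the GNS space of $(R,\omega)$. The formula
$V(s)x\Omega=\beta_s(x)\Omega$ defines a strongly continuous semigroup of
isometries of $K$. Such a semigroup is the restriction of a strongly continuous
unitary group $e^{isA}$ on a Hilbert space containing $K$ (\cite{Co}). By
(\ref{ground}), the spectral measure of $A$ at $x\Omega$ is $\mu_x$. So $K$ lies
in the spectral subspace of $A$ for $[0,\infty)$, and we may assume $A\geq0$. By
Lemma \ref{RS}(2), $K$ reduces $A$.

Consequently $V$ extends to a unitary group on $K$ with positive generator. It
fixes $\Omega$, and $V(s)xV(-s)=\beta_s(x)$ for $x\in R$, $s\geq0$. Now (C) gives
(\ref{pair2}).
\done

\section{Proof of the Vacuum Theorem}

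\proofof{Theorem \ref{vacuum}}

\step{1}{Reduction along the center}

By Lemma \ref{pert}(2), every central projection $c$ commutes with $P$, so the
hypotheses pass to $Mc$ acting on $cH$. Call $c$ \emph{good} if some cocycle
perturbation of $\gamma|_{Mc}$ forms a Borchers pair with a strictly semifinite
weight on $Mc$. If $M$ is $\sigma$-finite, we require this weight to be bounded.

By Lemma \ref{pairs}(2), a sum of orthogonal good projections is good. In the
$\sigma$-finite case the family is countable, and we first rescale the weights so
that their sum is bounded. By Lemma \ref{pairs}(1), we have to show that $1$ is
good. Take a maximal orthogonal family of non-zero good projections and pass to
the complement of its sum. We see that it is enough to find one non-zero good
projection.

Let $p$ be as in Lemma \ref{pert}(2). By (D), $\gamma_s|_{Mp}=\Ad u_s$ for a
strongly continuous unitary group $u$ in $Mp$. The cocycle $u_s^*$ perturbs
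$\gamma|_{Mp}$ to the identity. The algebra $Mp$ has a strictly semifinite weight,
bounded in the $\sigma$-finite case, namely a sum of normal positive functionals
with orthogonal supports. Hence $p$ is good, and we may assume from now on that
$p=0$.

\step{2}{The support of the ground state is properly infinite}

Take $h$, $\omega$, $q$ from Proposition \ref{local}. Put $R=qMq$ and
$\beta_s=\Ad e^{is(P+h)}=\Ad w_s\circ\gamma_s$, with $w$ as in Lemma
\ref{pert}(1). Then $\beta$ fixes $q$ and every element of $Z(M)$. By Lemma
\ref{pairs}(1), $(\beta_1(R)\subset R,\omega)$ is a standard half-sided modular
triple. Let $e$ be the greatest central projection of $R$ with $\beta_1(R)e=Re$.
We show that $e=0$.

Let $c$ be the central support of $e$ in $M$. Then $e=qc$, so $\beta$ fixes $e$
and
\[
eMe=Re=\beta_1(Re)\subset\beta_1(M).
\]
Choose partial isometries $a_i\in M$ with $a_i^*a_i\leq e$ and
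$\sum_ia_ia_i^*=c$. The elements $b_i=\beta_1(a_i)$ have the same two properties.
For $x\in Mc$ we have $b_i^*xb_j\in eMe$, hence
\[
x=\sum_{i,j}b_i\,(b_i^*xb_j)\,b_j^*\in\beta_1(M).
\]
Thus $Mc\subset w_1\gamma_1(M)w_1^*$, that is, $Mc\subset\gamma_1(M)$. So
$c\leq p=0$, and $e=0$.

Now (B), applied to the state $\omega$, shows that $R$ is of type III$_1$. In
particular $q$ is properly infinite.

\step{3}{Passage from the corner to a direct summand}

There are a non-zero central projection $c$ and partial isometries $v_i\in M$,
$i\in I$, with
\begin{equation}\label{units}
v_i^*v_i=qc,\qquad\sum_{i\in I}v_iv_i^*=c,
\end{equation}
where $I$ has one element if $M$ is $\sigma$-finite. To see this, let $z$ be the
central support of $q$. If $M$ is $\sigma$-finite, then $q\sim z$ (\cite{KR},
Corollary 6.3.5), and we take $c=z$. In general, take a maximal orthogonal family
$(q_i)$ of projections equivalent to $q$ which contains $q$, and put
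$r=z-\sum q_i$. By maximality and the comparison theorem, $rc\precsim qc$ for some
non-zero central $c\leq z$. Since $qc$ is properly infinite, $qc+rc\sim qc$. This
gives (\ref{units}).

Define
\[
u_s=\sum_{i\in I}v_i\,\beta_s(v_i)^*,\qquad s\geq0 .
\]
Since $\beta_s(qc)=qc$, the $i$-th term is a partial isometry with initial
projection $\beta_s(v_iv_i^*)$ and final projection $v_iv_i^*$. So $u_s$ is a
unitary of $Mc$, and it is the only element of $Mc$ satisfying
\begin{equation}\label{determined}
u_s\,\beta_s(v_i)=v_i,\qquad i\in I .
\end{equation}
From $u_s^*v_i=\beta_s(v_i)$ we see that $u_s^*$, and hence $u_s$, is strongly
continuous in $s$. Further,
$u_s\beta_s(u_t)\beta_{s+t}(v_i)=u_s\beta_s(v_i)=v_i$, so
$u_s\beta_s(u_t)=u_{s+t}$. It follows that
\[
u_{s+t}w_{s+t}=u_s\beta_s(u_t)\,w_s\gamma_s(w_t)=u_sw_s\,\gamma_s(u_tw_t).
\]
Thus $\widetilde\beta_s=\Ad u_s\circ\beta_s$ is a cocycle perturbation of
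$\gamma|_{Mc}$.

By (\ref{determined}), $\widetilde\beta_s(v_ixv_j^*)=v_i\beta_s(x)v_j^*$ for
$x\in Rc$. So the isomorphism $Mc\cong Rc\vt B(\ell^2(I))$ given by (\ref{units})
carries $\widetilde\beta$ to $\beta|_{Rc}\otimes\id$. By Lemma \ref{pairs}(2),
this semigroup forms a Borchers pair with $\omega|_{Rc}\otimes\Tr$. The latter
weight is strictly semifinite, and it is bounded if $I$ has one element. Hence
$c$ is good.
\done

\section{Proofs of Theorems \ref{main} and \ref{structure}}

\proofof{Theorem \ref{structure}(1)}

The algebra $M_o$ is $\sigma^\varphi$-invariant. The weight $\varphi$ is
semifinite on it, because $1$ is the strong limit of an increasing net in
$\mathfrak M_\psi$. So the modular group of $\varphi|_{M_o}$ is the restriction
of $\sigma^\varphi$ (\cite{Ta}, Section IX.4), and we may assume $M_o=M$.

Let $K=[\{y_\varphi\,;\,y\in\mathfrak A_\psi\}]$. This subspace is invariant
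under $\mathfrak A_\psi$, hence under $N$. Let $y\in\mathfrak A_\psi$ and
$\eta\perp K$. Since $y_\varphi\in\Dom\Delta_\varphi^{1/2}$, the function
$\zeta\mapsto(\Delta_\varphi^{i\zeta}y_\varphi\,|\,\eta)$ is continuous on the
strip $-\frac12\leq\Im\zeta\leq0$ and analytic inside. It vanishes on
$(-\infty,0]$, because $\sigma_t^\varphi(y)\in\mathfrak A_\psi$ for $t\leq0$.
Hence it vanishes identically.

It follows that $K$ is invariant under all $\Delta_\varphi^{it}$, hence under all
$\sigma_t^\varphi(N)$, hence under $M$. It also follows that
$J_\varphi y_\varphi=\Delta_\varphi^{1/2}(y^*)_\varphi\in K$ for
$y\in\mathfrak A_\psi$. Therefore
\[
J_\varphi yJ_\varphi\,x_\varphi=x\,J_\varphi y_\varphi\in K,\qquad
x\in\mathfrak N_\varphi,\ y\in\mathfrak A_\psi .
\]
Letting $y$ tend strongly to $1$, we get $x_\varphi\in K$. So $K=H_\varphi$.
\done

\proofof{Theorem \ref{main}}

The implication (1)$\,\Rightarrow\,$(2) has just been proved, and
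(2)$\,\Rightarrow\,$(3) is (A).

Assume (3), and take $\beta_s=\Ad w_s\circ\gamma_s$ and $\varphi$ from Theorem
\ref{vacuum}. The automorphism $\Ad w_1$ of $M$ maps $N=\gamma_1(M)$ onto
$\beta_1(M)$. So (4) holds with the weight $\varphi\circ\Ad w_1$.

Assume (4), and let $\gamma$ now be the modular semigroup. By (\ref{AZ}),
\begin{equation}\label{orbit}
\sigma_t^\varphi(N)=\gamma_{e^{-2\pi t}}(M),\qquad t\in\R .
\end{equation}
Since $\gamma_s(x)\to x$ strongly as $s\to0$, these algebras generate $M$. This
is (1).

Finally, $p$ depends only on the inclusion. So the assertion on the type follows
from (B), applied to the weight in (4).
\done

\proofof{Theorem \ref{structure}(2), (3)}

By (1) we may assume that $M_o=M$ and that the triple is standard. Then (3) is
contained in Theorem \ref{main}.

Formula (\ref{orbit}) holds for every standard triple and gives the first
equality in (2). Call this algebra $T$. It is a $\sigma^\varphi$-invariant von
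Neumann subalgebra of $N$, and it contains the fixed points of $\gamma$. We claim
that
\begin{equation}\label{agree}
\sigma_t^\psi(a)=\sigma_t^\varphi(a),\qquad a\in T,\ t\in\R .
\end{equation}
Given this, (\ref{AZ}) yields
$\gamma_{1-e^{2\pi t}}(a)=\sigma^\psi_{-t}(\sigma^\varphi_t(a))=a$ for $a\in T$
and $t\leq0$. So $\gamma$ fixes $T$ pointwise, and (2) follows.

We do not know in advance that $\varphi$ is semifinite on $T$, so we prove
(\ref{agree}) by a method of U. Haagerup. His criterion (\cite{Ha}, Theorem 3.2)
says that, for $a,b\in M$, one has $a\in\Dom\sigma^\varphi_{-i}$ and
$\sigma^\varphi_{-i}(a)=b$ if and only if
\[
a\,\mathfrak N_\varphi^*\subset\mathfrak N_\varphi^*,\qquad
\mathfrak N_\varphi\,b\subset\mathfrak N_\varphi,\qquad
\varphi(ax)=\varphi(xb)\ \text{ for }x\in\mathfrak M_\varphi .
\]
If $a,b\in N$, these conditions pass from $\varphi$ to $\psi$, because
$\mathfrak N_\psi=\mathfrak N_\varphi\cap N$.

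The elements of $T$ with compact Arveson spectrum for $\sigma^\varphi$ are
$\sigma$-weakly dense in $T$. Let $a$ be one of them. Its orbit extends to an
entire $T$-valued function with
$\|\sigma^\varphi_\zeta(a)\|\leq Ce^{c|\Im\zeta|}$ for some $C,c\geq0$. Put
$a_n=\sigma^\varphi_{-in}(a)\in N$ for $n\geq0$. By the criterion,
$\sigma^\psi_{-i}(a_n)=a_{n+1}$. Joining the corresponding strips, we extend
$t\mapsto\sigma^\psi_t(a)$ analytically to the lower half-plane, with value $a_n$
at $-in$. By the three lines theorem the extension is bounded by $Ce^{c(n+1)}$ on
the strip $n\leq-\Im\zeta\leq n+1$. Hence
\[
\zeta\longmapsto
e^{-ic\zeta}\big(\sigma^\varphi_\zeta(a)-\sigma^\psi_\zeta(a)\big)
\]
is bounded and analytic in the lower half-plane and vanishes at $-in$, $n\geq1$.
These points violate the Blaschke condition, so the function is zero. This proves
(\ref{agree}).
\done

\section{Generators with a Gap in the Spectrum}

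\proofof{Theorem \ref{gap}}

\step{1}{Decomposition of the center}

Adding a constant to $P$ and multiplying it by a positive number, we may assume
that $\Sp P$ does not meet $[-1,1]$. Let $E$ be the spectral measure of $P$. For
$n\geq1$ let $c_n^\pm$ be the projection onto $[M'M\,E(\pm[1,n])H]$. These
projections are central, they commute with $P$ by Lemma \ref{RS}(3), and
$c_1^\pm=0$. Put $c^\pm=\sup_nc_n^\pm$ and
\[
z_o=c^+c^-,\qquad z_+=1-c^-,\qquad z_-=c^-(1-c^+).
\]
Then $P\geq0$ on $z_+H$ and $P\leq0$ on $z_-H$.

The projection $z_o$ is the sum of the projections
$(c^+_{n+1}-c^+_n)(c^-_{m+1}-c^-_m)$, $n,m\geq1$. To prove that
$\gamma_s(Mz_o)=Mz_o$, we may reduce by one of them. So in Step 2 we assume that
$\Sp P\cap(-m,n)=\emptyset$, and that the subspaces
\[
K_+=E([n,n+1])H,\qquad K_-=E([-m-1,-m])H
\]
both satisfy $[M'MK_\pm]=H$.

\step{2}{Vanishing of commutators}

Call a pair $(K_1,K_2)$ of closed subspaces, both invariant under the group
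$e^{isP}$, \emph{null} if
\begin{equation}\label{null}
\big(\,(y\gamma_s(x)-\gamma_s(x)y)\,\xi\,\big|\,\eta\,\big)=0
\end{equation}
for all $s\in\R$, $x\in M$, $y\in M'$, $\xi\in K_1$ and $\eta\in K_2$. For
$s\geq0$ this equation is automatic.

Let $\xi\in K_-$ and $\eta\in K_+$. The function
$s\mapsto(y\gamma_s(x)\xi\,|\,\eta)$ has spectrum in $\Sp P+[m,m+1]$, and
$s\mapsto(\gamma_s(x)y\xi\,|\,\eta)$ has spectrum in $[n,n+1]-\Sp P$. Both sets
lie in $(-\infty,1]\cup[n+m,\infty)$, and $n+m\geq2$. By Lemma \ref{RS}(1), the
pair $(K_-,K_+)$ is null.

For $s\leq0$ and $x_1,x_2\in M\subset\gamma_s(M)$, put
$a=x_1\gamma_s(x)x_2\in\gamma_s(M)$. Then
\[
x_1\big(y\gamma_s(x)-\gamma_s(x)y\big)x_2=ya-ay .
\]
With Lemma \ref{RS}(3), this shows that $([MK_-],[MK_+])$ is null. Since the
subspaces of a pair are invariant, we may replace the commutator in (\ref{null})
by $\gamma_r(y)x-x\gamma_r(y)$, $r\in\R$. This operator is zero for $r\leq0$, and
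$M'\subset\gamma_r(M')$ for $r\geq0$. So the same argument, with $M$ and $M'$
exchanged, shows that $([M'MK_-],[M'MK_+])=(H,H)$ is null. Thus
$\gamma_s(M)\subset M$ for every real $s$, and so $\gamma_s(M)=M$.

\step{3}{The type}

If $\gamma_s(M)\neq M$ for some $s>0$, then $\gamma_1(Mz_+)\neq Mz_+$ or
$\gamma_1(Mz_-)\neq Mz_-$. In the first case Theorem \ref{main} applies to
$Mz_+$. In the second case let $C$ be an antiunitary operator on $z_-H$. Since
$Ce^{isP}C^{-1}=\exp(-isCPC^{-1})$ on this space, the lower bounded operator
$-CPC^{-1}$ is half-sided for $CMz_-C^{-1}$. By Theorem \ref{main} this algebra
has a summand of type III$_1$. The same is then true of the anti-isomorphic
algebra $Mz_-$.
\done

\section{The Examples}

We recall the $U(1)$-current algebra (see \cite{BMT}, \cite{BS}). For real
$f\in C_c^\infty(\R)$ there are Weyl unitaries $W(f)$ on a separable Fock space.
The square of the one-particle norm $\|f\|$ is a constant multiple of
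$\int_0^\infty k\,|\hat f(k)|^2dk$, and
\[
W(f)W(g)\doteq W(f+g),\qquad W(f)W(g)W(f)^*=e^{i\kappa(f,g)}W(g).
\]
Here $\kappa(f,g)$ is a fixed non-zero real multiple of $\int fg'$, and $\doteq$
means equality up to a scalar of modulus one. Let $A_a$ be the von Neumann algebra
generated by the $W(f)$ with $\operatorname{supp}f\subset(a,\infty)$. It is a
factor, the vacuum vector is cyclic and separating for it, and the modular group
of the vacuum state $\omega$ on $A_a$ is
\[
W(f)\longmapsto W(f\circ\delta_{a,t}^{-1}),\qquad
\delta_{a,t}(\tau)=a+e^{-2\pi t}(\tau-a).
\]
Thus $(A_1\subset A_0,\omega)$ is a standard half-sided modular triple with
$A_1\neq A_0$. We write $\sigma^\omega$ for the modular group on $A_0$.

\proofof{Proposition \ref{examples}(1)}

Let $d$ be the positive operator in $L^2(\R)$ with $(d^{it}\xi)(r)=\xi(r-t)$. Put
\[
M=A_0\vt B(L^2(\R)),\qquad N=A_1\vt B(L^2(\R)),\qquad
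\varphi=\omega\otimes\Tr(d\,\cdot\,).
\]
Then $\varphi$ is semifinite on $N$ and
$\sigma^\varphi_t=\sigma^\omega_t\otimes\Ad d^{it}$. So the triple is half-sided
modular, and it is standard by Theorem \ref{structure}(1).

Choose $x\in A_0\setminus A_1$, and define $\tilde x\in A_0\vt L^\infty(\R)$ by
$\tilde x(r)=\sigma^\omega_r(x)$. Then
\[
\sigma^\varphi_t(\tilde x)(r)=\sigma^\omega_t(\tilde x(r-t))=\tilde x(r),
\]
so $\tilde x\in M^\varphi$. If $\tilde x$ were in $N$, its slices
$\frac1\varepsilon\int_0^\varepsilon\sigma^\omega_r(x)\,dr$ would lie in $A_1$,
and so would their limit $x$. Hence $\tilde x\notin N$.
\done

\proofof{Proposition \ref{examples}(2)}

We take a crossed product by the charge automorphisms of \cite{BMT}. Fix a smooth
real function $G$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, and a
real $g\in C_c^\infty(\R)$ equal to $G$ on $[-1,\infty)$. Then
$\alpha_r=\Ad W(rg)$, $r\in\R$, acts on $A_0$ by
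$W(f)\mapsto e^{ir\kappa(G,f)}W(f)$ and leaves $A_1$ invariant. Put
\[
N=A_1\rtimes_\alpha\R\ \subset\ M=A_0\rtimes_\alpha\R ,
\]
with canonical unitaries $\lambda_r$, and let $\varphi$ be the dual weight of
$\omega$ (\cite{Ta}, Chapter X). It is obtained by integrating over the dual
action and applying $\omega$. So its restriction $\psi$ to $N$ is the dual weight
of $\omega|_{A_1}$, and is semifinite.

The group $\sigma^\varphi$ extends $\sigma^\omega$, and
$\sigma^\varphi_t(\lambda_r)\lambda_r^*$ is a unitary of $A_0$. Since $\kappa$ is
invariant under dilations, this unitary implements on $A_0$ the automorphism
\[
\sigma^\omega_t\circ\alpha_r\circ\sigma^\omega_{-t}\circ\alpha_{-r}
=\Ad W\big(r(G\circ\delta_{0,t}^{-1}-G)\big).
\]
The Weyl unitary on the right lies in the factor $A_0$, so the two unitaries agree
up to a scalar. The same reasoning applies to $\psi$, $A_1$ and $\delta_{1,t}$.

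Let $\mathcal S$ be the set of smooth real functions equal to $1$ near
$(-\infty,1]$ and to $0$ near $+\infty$. For $S\in\mathcal S$ put
$\lambda_r(S)=W(r(S-G))\lambda_r\in N$. The preceding paragraph gives
\begin{equation}\label{move}
\begin{aligned}
\sigma^\varphi_t(\lambda_r(S))&\doteq\lambda_r(S\circ\delta_{0,t}^{-1}),
&&t\leq0,\\
\sigma^\psi_t(\lambda_r(S))&\doteq\lambda_r(S\circ\delta_{1,t}^{-1}),
&&t\in\R,
\end{aligned}
\end{equation}
where the functions on the right again belong to $\mathcal S$. In particular
$\sigma^\varphi_t(N)\subset N$ for $t\leq0$. The algebra generated by all
$\sigma_t^\varphi(N)$ contains the $\lambda_r$ and all $A_a$ with $a>0$, so it is
$M$. By Theorem \ref{structure}(1) the triple is standard.

By (\ref{AZ}), $\gamma_{1-e^{2\pi t}}=\sigma^\psi_{-t}\circ\sigma^\varphi_t$ on
$N$ for $t\leq0$. The map $\delta_{1,-t}\circ\delta_{0,t}$ is the translation by
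$1-e^{2\pi t}$. So (\ref{move}) gives
$\gamma_s(\lambda_r(S))\doteq\lambda_r(S(\,\cdot-s))$ for $0\leq s<1$, and by
iteration for all $s\geq0$. Thus
\[
\gamma_s(\lambda_r)\doteq W(rf_s)\,\lambda_r,\qquad f_s=G(\,\cdot-s)-G .
\]
Up to a positive constant, $\|f_s\|^2$ equals
\[
\int_0^\infty(2-2\cos ks)\,\big|\widehat{G'}(k)\big|^2\,\frac{dk}k .
\]
Since $\widehat{G'}(0)\neq0$, the Riemann--Lebesgue lemma on $[\varepsilon,1]$,
followed by $\varepsilon\to0$, shows that $\|f_s\|\to\infty$ as $s\to\infty$.
Testing on exponential vectors, we get $W(rf_s)\to0$ $\sigma$-weakly for
$r\neq0$. Hence $\gamma_s(\lambda_r)\to0$ $\sigma$-weakly.

A $\gamma$-invariant normal state would therefore vanish on every $\lambda_r$
with $r\neq0$. This is impossible, since $\lambda_r\to1$ strongly as $r\to0$.
\done

\begin{thebibliography}{BMT}

\bibitem[AZ]{AZ} H. Araki and L. Zsid\'o, \emph{Extension of the structure theorem
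of Borchers and its application to half-sided modular inclusions}, Rev. Math.
Phys. {\bf 17} (2005), 491--543; arXiv:math/0412061.

\bibitem[Arv]{Arv} W. Arveson, \emph{On groups of automorphisms of operator
algebras}, J. Funct. Anal. {\bf 15} (1974), 217--243.

\bibitem[Bo1]{Bo1} H.-J. Borchers, \emph{Energy and momentum as observables in
quantum field theory}, Comm. Math. Phys. {\bf 2} (1966), 49--54.

\bibitem[Bo2]{Bo2} H.-J. Borchers, \emph{The CPT-theorem in two-dimensional
theories of local observables}, Comm. Math. Phys. {\bf 143} (1992), 315--332.

\bibitem[Bo3]{Bo3} H.-J. Borchers, \emph{Half-sided translations and the type of
von Neumann algebras}, Lett. Math. Phys. {\bf 44} (1998), 283--290.

\bibitem[Bo4]{Bo4} H.-J. Borchers, \emph{On revolutionizing quantum field theory
with Tomita's modular theory}, J. Math. Phys. {\bf 41} (2000), 3604--3673.

\bibitem[BR]{BR} A. Br\o ndsted and R. T. Rockafellar, \emph{On the
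subdifferentiability of convex functions}, Proc. Amer. Math. Soc. {\bf 16}
(1965), 605--611.

\bibitem[BMT]{BMT} D. Buchholz, G. Mack and I. Todorov, \emph{The current algebra
on the circle as a germ of local field theories}, Nuclear Phys. B Proc. Suppl.
{\bf 5B} (1988), 20--56.

\bibitem[BS]{BS} D. Buchholz and H. Schulz-Mirbach, \emph{Haag duality in
conformal quantum field theory}, Rev. Math. Phys. {\bf 2} (1990), 105--125.

\bibitem[CF]{CF} F. Ceyhan and T. Faulkner, \emph{Recovering the QNEC from the
ANEC}, Comm. Math. Phys. {\bf 377} (2020), 999--1045.

\bibitem[Co]{Co} J. L. B. Cooper, \emph{One-parameter semigroups of isometric
operators in Hilbert space}, Ann. of Math. {\bf 48} (1947), 827--842.

\bibitem[Da]{Da} D. R. Davidson, \emph{Endomorphism semigroups and lightlike
translations}, arXiv:hep-th/9412094.

\bibitem[Dr]{Dr} W. Driessler, \emph{Comments on lightlike translations and
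applications in relativistic quantum field theory}, Comm. Math. Phys. {\bf 44}
(1975), 133--141.

\bibitem[Fa]{Fa} T. Faulkner, \emph{Proof of the QNEC, without assumptions and
under a weight}, arXiv:2611.11920.

\bibitem[Fl]{Fl} M. Florig, \emph{On Borchers' theorem}, Lett. Math. Phys.
{\bf 46} (1998), 289--293.

\bibitem[Ha]{Ha} U. Haagerup, \emph{Operator valued weights in von Neumann
algebras, I}, J. Funct. Anal. {\bf 32} (1979), 175--206.

\bibitem[Is]{Is} R. B. Israel, \emph{Existence of phase transitions for
long-range interactions}, Comm. Math. Phys. {\bf 43} (1975), 59--68.

\bibitem[KR]{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the
Theory of Operator Algebras, II}, Academic Press, 1986.

\bibitem[Ko]{Ko} S. K\"oster, \emph{Local nature of coset models},
arXiv:math-ph/0303054.

\bibitem[Lo1]{Lo1} R. Longo, \emph{Notes on algebraic invariants for
non-commutative dynamical systems}, Comm. Math. Phys. {\bf 69} (1979), 195--207.

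\bibitem[Lo2]{Lo2} R. Longo, \emph{Real Hilbert subspaces, modular theory,
$SL(2,\R)$ and CFT}, in: Von Neumann Algebras in Sibiu, Theta, Bucharest, 2008,
33--91.

\bibitem[Lo3]{Lo3} R. Longo, \emph{Half-sided modular inclusions revisited},
arXiv:2612.15727.

\bibitem[Ta]{Ta} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer,
2003.

\bibitem[Wie]{Wie} H.-W. Wiesbrock, \emph{Half-sided modular inclusions of
von-Neumann-algebras}, Comm. Math. Phys. {\bf 157} (1993), 83--92; Erratum,
ibid. {\bf 184} (1997), 683--685.

\end{thebibliography}
\end{document}
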